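\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\BR{\mathbb{R}}
\def\BZ{\mathbb{Z}}
\def\fS{\mathfrak{S}}
\def\fT{\mathfrak{T}}
\def\I{\mathrm{I}}
\def\II{\mathrm{II}}
\def\III{\mathrm{III}}
\def\IV{\mathrm{IV}}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\den}{\operatorname{den}}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[$\SL$-tilings and mediants]{From $\SL$-tilings to infinite triangulations by inserting mediants}
\author{Claude}
\date{Autonomous unpublished manuscript}

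\keywords{Conway--Coxeter counting, disc with accumulation points, Farey interval, fountain, mediant, tiling, triangulation}

\begin{abstract}
Arrays of positive integers, indexed by $\BZ \times \BZ$, whose contiguous $2 \times 2$ minors all equal $1$ are known as $\SL$-tilings. By a theorem of Bessenrodt, Holm, and J\o rgensen, each of them is obtained by Conway--Coxeter counting on a triangulated disc with two, three, or four accumulation points.

\medskip
\noindent
We give a short proof from first principles. The tiling determines a set of fractions in $[0,1]$, and one rule builds the triangulation: while an interval contains one of these fractions, divide it at its mediant.

\medskip
\noindent
The original statement also says that the triangulation can be chosen ``good''. Read literally, this fails for some tilings. We determine which ones, and our triangulation is good for all the others.
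\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

An {\em $\SL$-tiling} is a map $t : \BZ \times \BZ \rightarrow \{ 1,2,3,\ldots \}$ satisfying
\[
  t( b,v )\,t( b+1,v+1 ) - t( b,v+1 )\,t( b+1,v ) = 1
\]
for all $b$ and $v$. The notion is due to Assem, Reutenauer, and Smith \cite{ARS}, and extends the friezes which Conway and Coxeter classified by triangulated polygons in \cite{CC}.

Holm and J\o rgensen matched the tilings having enough entries equal to $1$ with triangulations of a strip in \cite{HJ}. Bessenrodt, Holm, and J\o rgensen then reached all tilings in \cite[thm.\ A]{BHJ}, using the discs $D_2$, $D_3$, $D_4$ with two, three, or four accumulation points. Their proof has six cases, according to where the $1$'s lie in the tiling. We give a single construction which never looks for the $1$'s.

{\bf The main result. }
Two of the boundary intervals of $D_n$ carry vertices $b^{\I}$ and $v^{\III}$ with $b,v \in \BZ$. A tiling $t$ {\em arises from} a triangulation if Conway--Coxeter counting from $b^{\I}$ reaches $v^{\III}$ with the value $t( b,v )$. An accumulation point is {\em blocked} if nested arcs shrink onto it, and a triangulation is {\em good} if all accumulation points are blocked. Section \ref{sec:definitions} has the details. The {\em limit ratios} of $t$ are the four numbers
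\[
  \lim_{ b \rightarrow \pm\infty } \frac{ t( b,1 ) }{ t( b,0 ) }
  \;\;,\;\;
  \lim_{ v \rightarrow \pm\infty } \frac{ t( 1,v ) }{ t( 0,v ) },
\]
which exist by Remark \ref{rmk:limits}.

{\bf Theorem A. }
{\em Every $\SL$-tiling $t$ arises by Conway--Coxeter counting from a triangulation $\fT$ of $D_2$, $D_3$, or $D_4$ in which each accumulation point is blocked or is the limit of a fountain. If the four limit ratios of $t$ are irrational, then $\fT$ is good.}

This differs from \cite[thm.\ A]{BHJ}, which promises a good triangulation for every $t$. The difference cannot be avoided.

{\bf Theorem B. }
{\em If an $\SL$-tiling arises from a good triangulation of $D_2$, $D_3$, or $D_4$, then its four limit ratios are irrational.}

For instance, the tiling $t( b,v ) = ( |b|+1 )( |v|+1 ) + bv$ arises from no good triangulation. So the original statement needs a correction, and Theorem A proves it word for word for every tiling for which it is true. Remark \ref{rmk:readings} gives two ways to adjust the definitions so that it holds for all tilings; our proof covers both. References to \cite{BHJ} are to the arXiv version of March 2016, and we make no claim about the definitions in the journal version.

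{\bf Relation to earlier work. }
The use of fractions is not ours. Following an idea of Coxeter \cite{C}, Morier-Genoud, Ovsienko, and Tabachnikov described friezes by polygons in the Farey graph in \cite{MGOT}, and Lemma \ref{lem:counting} is part of that description. Bergeron and Reutenauer showed in \cite{BR} that an $\SL$-tiling has rank two.

The closest work is by Short, who classified $\SL$-tilings by pairs of clockwise paths in the Farey graph, see \cite[thm.\ 1.2]{S} and its extension in \cite[sec.\ 5]{KSSZ}. Our Lemma \ref{lem:fractions} is the existence half of his theorem. Short also saw that it matters whether the limits of the paths are rational. He attached triangulated infinite polygons to the paths, and found that his classification agrees with that of \cite{BHJ} ``in essence, if not with full rigour'', see \cite[sec.\ 12]{S} (arXiv version).

{\bf On the proof of Theorem A. }
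We obtain the two paths from explicit formulae, without first classifying tame tilings. Our contribution is the passage from the paths to the triangulation, in Construction \ref{con:main} and Lemma \ref{lem:main}. We run the classical Stern--Brocot process of inserting mediants, see \cite[sec.\ 4.5]{GKP}, but only in intervals which contain a point of one of the paths. Every stage is a triangulated polygon, so no triangulation has to be found or completed afterwards, and the extra boundary intervals are made up of the mediants which miss the paths.

All of this rests on one determinant identity and one inequality between denominators. No result from the literature is assumed, not even the Conway--Coxeter theorem.

{\bf Structure of the paper. }
Section \ref{sec:definitions} fixes the terminology. Section \ref{sec:fractions} expresses counting and tilings by fractions. Section \ref{sec:construction} builds the triangulation and proves Theorem A. Section \ref{sec:good} proves Theorem B and works out the example above.

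\section{Triangulations of the disc and Conway--Coxeter counting}
\label{sec:definitions}

The definitions are those of \cite[secs.\ 1 and 2]{BHJ}, except that fountains are taken from \cite{GHJ}.

\begin{Definition}
[Triangulations]
Fix a set of points, called {\em vertices}, on a circle. A pair of distinct vertices is an {\em edge} if they are neighbours, that is, if one of the two open segments between them has no vertices. Otherwise it is an {\em arc}. Two arcs {\em cross} if their four end points are distinct and alternate around the circle. A {\em triangulation} is a set of arcs, no two crossing, which is maximal with this property.
\end{Definition}

\begin{Definition}
[The discs $D_n$]
For $n \in \{ 2,3,4 \}$, the boundary of $D_n$ is cut into $n$ open {\em intervals} by $n$ {\em accumulation points}. Each interval $\mathrm{J}$ has vertices $m^{\mathrm{J}}$, $m \in \BZ$, numbered anticlockwise and converging to the two ends of $\mathrm{J}$. In anticlockwise order, the intervals of $D_4$ are $\I$, $\II$, $\III$, $\IV$. In $D_3$ one of $\II$ and $\IV$ is absent, and in $D_2$ both are.
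\end{Definition}

\begin{Definition}
[Blocking and fountains]
\label{def:block}
Let $\fT$ be a triangulation of $D_n$ and $\xi$ an accumulation point. Consider sequences of vertices $\iota_i$ and $\kappa_i$ which converge to $\xi$ and satisfy
\[
  \iota_1 < \iota_2 < \cdots < \xi < \cdots < \kappa_2 < \kappa_1
\]
in anticlockwise order. If they can be chosen with all $\{ \iota_i,\kappa_i \}$ in $\fT$, then $\xi$ is {\em blocked}. If they can be chosen with all $\{ \mu,\iota_i \}$ and $\{ \mu,\kappa_i \}$ in $\fT$ for a fixed vertex $\mu$, then $\xi$ is the {\em limit of a fountain}. We call $\fT$ {\em good} if every accumulation point is blocked.
\end{Definition}

\begin{Definition}
[Conway--Coxeter counting]
Let $\mu$ be a vertex of a finite polygon with a triangulation $\fS$. Label $\mu$ by $0$, and label by $1$ the vertices joined to $\mu$ by a side or by a diagonal in $\fS$. Whenever exactly two vertices of a triangle have labels, label the third by their sum. The label of $\nu$ is written $\fS( \mu,\nu )$.

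Let $\fT$ be a triangulation on an infinite vertex set. A finite polygon is {\em compatible} with $\fT$ if each of its sides is an edge or lies in $\fT$; it is then triangulated by $\fT$. Counting {\em terminates} between $\mu$ and $\nu$ if both are vertices of a compatible polygon, and $\fT( \mu,\nu )$ is computed in such a polygon. The value depends only on the chain of triangles leading from $\mu$ to $\nu$, so the choice of polygon is immaterial.

A tiling $t$ {\em arises from} a triangulation $\fT$ of $D_n$ if, for all $b$ and $v$, counting terminates between $b^{\I}$ and $v^{\III}$ and gives $\fT( b^{\I},v^{\III} ) = t( b,v )$.
\end{Definition}

\section{Counting and tilings in terms of fractions}
\label{sec:fractions}

\begin{Notation}
For vectors in $\BZ^2$, write $( q,p ) \wedge ( s,r ) = qr - ps$. Expanding both sides verifies the Pl\"ucker identity
\begin{equation}
\label{equ:Plucker}
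  ( U_1 \wedge U_3 )( U_2 \wedge U_4 )
  = ( U_1 \wedge U_2 )( U_3 \wedge U_4 ) + ( U_1 \wedge U_4 )( U_2 \wedge U_3 ).
\end{equation}
If $\mu = p/q$ in lowest terms with $q > 0$, then we set $\den \mu = q$ and $\hat{\mu} = ( q,p )$. Thus $\hat{\mu} \wedge \hat{\nu} = ( \nu - \mu ) \den \mu \den \nu$. Put $\Delta( \mu,\nu ) = | \hat{\mu} \wedge \hat{\nu} |$.

A {\em Farey interval} is an open interval $( \pi,\rho )$ with rational ends and $\Delta( \pi,\rho ) = 1$. Its length is $1/( \den \pi \den \rho )$. Its {\em mediant} is the fraction with vector $\hat{\pi} + \hat{\rho}$, which divides it into two Farey intervals. Every rational number $\mu$ in a Farey interval $( \pi,\rho )$ satisfies
\begin{equation}
\label{equ:den}
  \den \mu \geqslant \den \pi + \den \rho,
\end{equation}
because the coefficients in $\hat{\mu} = ( \hat{\mu} \wedge \hat{\rho} )\hat{\pi} + ( \hat{\pi} \wedge \hat{\mu} )\hat{\rho}$ are positive integers.
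\end{Notation}

\begin{Lemma}
\label{lem:counting}
Let $\fS$ be a triangulation of a finite polygon whose vertices are rational numbers, arranged in increasing order around the boundary. If $\Delta = 1$ on each side and on each diagonal in $\fS$, then $\fS( \mu,\nu ) = \Delta( \mu,\nu )$ for all vertices $\mu$, $\nu$.
\end{Lemma}

\begin{proof}
Count from $\mu$. The initial labels agree with $\Delta( \mu,- )$. At each stage, the labelled vertices span a subpolygon which contains $\mu$ and is a union of triangles. So when $\sigma$ is labelled from $\pi$ and $\rho$, the pair $\{ \mu,\sigma \}$ crosses $\{ \pi,\rho \}$. Apply \eqref{equ:Plucker} to these four vertices in increasing order. Since $\Delta = 1$ on the sides of the triangle $\pi\sigma\rho$, we get $\Delta( \mu,\sigma ) = \Delta( \mu,\pi ) + \Delta( \mu,\rho )$, which is the counting rule.
\end{proof}

\begin{Lemma}
\label{lem:fractions}
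For each $\SL$-tiling $t$ there are rational numbers
\[
  0 = x_1 < x_2 < \cdots < y_{-1} < y_0 < y_1 < \cdots < x_{-1} < x_0 = 1
\]
such that $\Delta( x_b,x_{b+1} ) = \Delta( y_v,y_{v+1} ) = 1$ and $\Delta( x_b,y_v ) = t( b,v )$ for all $b,v \in \BZ$.
\end{Lemma}

\begin{proof}
Set
\[
  Y_v = \big( t( 0,v ) + t( 1,v ),\, t( 1,v ) \big)
  \;\;,\;\;
  X_b = t( b,1 )Y_0 - t( b,0 )Y_1.
\]
Then $Y_v \wedge Y_w = t( 0,v )t( 1,w ) - t( 0,w )t( 1,v )$. This equals $1$ for $w = v+1$, so $t( 1,v )/t( 0,v )$ increases strictly, and hence $Y_v \wedge Y_w > 0$ for all $v < w$. In the same way, $X_b \wedge X_c = t( b,0 )t( c,1 ) - t( b,1 )t( c,0 )$ equals $1$ for $c = b+1$ and is positive for $b < c$.

Direct computation gives $X_1 = ( 1,0 )$ and $X_0 = ( -1,-1 )$, and shows that the array $X_b \wedge Y_v$ agrees with $t$ in row $0$ and in column $0$. Its contiguous $2 \times 2$ minors equal $1$ by \eqref{equ:Plucker}. Three positive entries of such a minor determine the fourth, so induction on $|b| + |v|$ gives $X_b \wedge Y_v = t( b,v )$ everywhere.

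It follows that $U \wedge U' > 0$ whenever $U$ comes before $U'$ in the list
\[
  X_1,\, X_2,\, \ldots,\, Y_{-1},\, Y_0,\, Y_1,\, \ldots,\, -X_{-1},\, -X_0.
\]
The list starts with $( 1,0 )$ and ends with $( 1,1 )$, so each member $( q,p )$ has $0 \leqslant p \leqslant q$. Each member also belongs to a basis of $\BZ^2$, so $p$ and $q$ are coprime and $q > 0$. The fractions $p/q$ are the required numbers.
\end{proof}

\begin{Remark}
\label{rmk:limits}
Any numbers as in Lemma \ref{lem:fractions} have limits
\[
  \alpha = \lim_{ b \rightarrow \infty } x_b \;,\;\;
  \beta = \lim_{ v \rightarrow -\infty } y_v \;,\;\;
  \gamma = \lim_{ v \rightarrow \infty } y_v \;,\;\;
  \delta = \lim_{ b \rightarrow -\infty } x_b
\]
with $0 < \alpha \leqslant \beta < y_0 < \gamma \leqslant \delta < 1$. From $t( b,v ) = \Delta( x_b,y_v )$ we get
\[
  \frac{ t( b,1 ) }{ t( b,0 ) } = \frac{ \den y_1 }{ \den y_0 } \cdot \frac{ y_1 - x_b }{ y_0 - x_b }
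  \;\;,\;\;
  \frac{ t( 1,v ) }{ t( 0,v ) } = \frac{ y_v }{ 1 - y_v }.
\]
So the four limit ratios exist, and each is rational exactly when the corresponding one of $\alpha$, $\beta$, $\gamma$, $\delta$ is.
\end{Remark}

\section{The triangulation of an $\SL$-tiling}
\label{sec:construction}

Fix an $\SL$-tiling $t$, and let $A$ be the set of all the numbers $x_b$ and $y_v$ from Lemma \ref{lem:fractions}. We regard $[0,1]$ as half of the circle $\BR/2\BZ$.

\begin{Construction}
[The triangulation $\fT_0$]
\label{con:main}
We define finite triangulated polygons $P_0 \subseteq P_1 \subseteq \cdots$ with vertices in $[0,1]$. The open subintervals of $[0,1]$ between consecutive vertices of $P_k$ are called its {\em gaps}; by induction they are Farey intervals.

Let $P_0$ be the $2$-gon with vertices $0$ and $1$. To get $P_{k+1}$ from $P_k$, take each gap $( \pi,\rho )$ which meets $A$, and glue onto the side $\{ \pi,\rho \}$ a triangle whose third vertex is the mediant.

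Let $V$ be the set of all vertices of the $P_k$. Let $\fT_0$ consist of the arcs on $V$ which occur as a side of some $P_k$.
\end{Construction}

\begin{Lemma}
\label{lem:main}
\begin{enumerate}
\setlength\itemsep{4pt}

  \item Let $\xi$ lie in the closure of $A$. If $\xi$ is rational, then $\xi \in V$; in particular $A \subseteq V$. If $\xi$ is irrational, then it lies in a gap of each $P_k$, and both ends of these gaps converge to $\xi$.

  \item Let $\mu < \nu$ be points of $V$ such that $( \mu,\nu )$ does not meet $A$. Then $( \mu,\nu )$ contains only finitely many points of $V$, and none if $\Delta( \mu,\nu ) = 1$.

\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Suppose $\xi \notin V$. Then $\xi$ lies in a gap $( \pi_k,\rho_k )$ of $P_k$ for each $k$. Being open, this gap meets $A$, so it is divided at the next step. Hence $\den \pi_k + \den \rho_k \rightarrow \infty$. So $\xi$ is irrational by \eqref{equ:den}, and the lengths $1/( \den \pi_k \den \rho_k )$ tend to $0$.

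(ii) Let $P_k$ be the first polygon having both $\mu$ and $\nu$ as vertices; here $k \geqslant 1$ since $( 0,1 )$ meets $A$. The gaps of $P_k$ between $\mu$ and $\nu$ are never divided, which proves the first claim.

Let $\Delta( \mu,\nu ) = 1$. One of $\mu$ and $\nu$ is new in $P_k$, and by symmetry we take it to be $\nu$. Then $\nu$ is the mediant of a gap $( \pi,\rho )$ of $P_{k-1}$, so $\pi$ immediately precedes $\nu$ in $P_k$ and $\mu \leqslant \pi$. As $\den \pi < \den \nu$, the inequality \eqref{equ:den} keeps $\pi$ out of the Farey interval $( \mu,\nu )$. So $\mu = \pi$, and $( \mu,\nu )$ is a single gap which is never divided.
\end{proof}

\begin{Proposition}
\label{pro:main}
The set $\fT_0$ is a triangulation on $V$. Counting terminates between any two vertices, and $\fT_0( x_b,y_v ) = t( b,v )$ for all $b$, $v$.
\end{Proposition}

\begin{proof}
Any two arcs in $\fT_0$ are sides of triangles in a common $P_k$, so they do not cross. An arc outside $\fT_0$ is a diagonal of some $P_k$ which is not in the triangulation of $P_k$, so it crosses an arc in $\fT_0$. Thus $\fT_0$ is a triangulation. The $P_k$ are compatible with it and exhaust $V$, so Lemmas \ref{lem:counting} and \ref{lem:fractions} give $\fT_0( x_b,y_v ) = \Delta( x_b,y_v ) = t( b,v )$.
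\end{proof}

It remains to recognise the disc.

\begin{proof}[Proof of Theorem A]
Put $b^{\I} = x_b$ and $v^{\III} = y_v$. By Lemma \ref{lem:main}(ii), vertices with successive indices are neighbours in $V$; for $x_0 = 1$ and $x_1 = 0$ this holds through the empty half of the circle. So all other points of $V$ lie in $[ \alpha,\beta ]$ or $[ \gamma,\delta ]$. We describe $W = V \cap [ \alpha,\beta ]$, which will give interval $\II$. The same description applies to $V \cap [ \gamma,\delta ]$ and interval $\IV$.

If $\alpha$ and $\beta$ are equal and irrational, then $W$ is empty and interval $\II$ is absent. Otherwise $W$ is non-empty by Lemma \ref{lem:main}(i), and is ordered like a set of consecutive integers by Lemma \ref{lem:main}(ii). By Lemma \ref{lem:main}(i), a rational end of $[ \alpha,\beta ]$ belongs to $W$, while an irrational end is a limit of points of $W$.

Moreover, each irrational point among $\alpha$, $\beta$, $\gamma$, $\delta$ is blocked by a subsequence of the sides $\{ \pi_k,\rho_k \}$ of the gaps containing it. So if all four are irrational, then $V$ is the vertex set of $D_2$, $D_3$, or $D_4$, and $\fT = \fT_0$ is good. In view of Proposition \ref{pro:main} and Remark \ref{rmk:limits}, this proves the theorem for tilings with irrational limit ratios.

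At a rational end, $W$ stops, whereas the intervals of $D_n$ are infinite in both directions. We therefore pad it. Suppose that $\alpha$ is rational. Only the cyclic order of the points matters, so we may insert an accumulation point $\xi$ and new vertices $\omega_i$ with
\[
  x_1 < x_2 < \cdots < \xi < \cdots < \omega_2 < \omega_1 < \alpha.
\]
Add the arcs $\{ \alpha,\omega_i \}$ for $i \geqslant 2$. Do likewise at each of $\beta$, $\gamma$, $\delta$ which is rational, always on the side from which $A$ approaches it. We get the vertex set of $D_3$ or $D_4$, with a set $\fT \supseteq \fT_0$ of pairwise non-crossing arcs.

For large $k$, let $\pi_k$ be the vertex preceding $\alpha$ in $P_k$. It is one of the $x_b$, and $b \rightarrow \infty$ with $k$ because $A \subseteq V$. So the arcs $\{ \alpha,\pi_k \} \in \fT_0$ and the arcs $\{ \alpha,\omega_i \}$ form a fountain with limit $\xi$. They also cross every arc $\{ \omega_i,\nu \}$ with $\nu \neq \alpha$. Indeed, if $\nu = \omega_j$ then this arc crosses $\{ \alpha,\omega_m \}$ for $m$ strictly between $i$ and $j$, and otherwise it crosses $\{ \alpha,\pi_k \}$ for large $k$. The same holds at the other rational ends.

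Finally, no vertex has been inserted between two neighbours in $V$, so the edges and arcs on $V$ are as before. Hence $\fT$ is maximal and the $P_k$ are compatible with it. By Proposition \ref{pro:main}, the tiling $t$ arises from $\fT$.
\end{proof}

\begin{Remark}
\label{rmk:readings}
Either of the following changes makes \cite[thm.\ A]{BHJ} true for all tilings.
\begin{enumerate}
\setlength\itemsep{4pt}

  \item Keep the discs $D_n$, and let a fountain count as blocking. This is Theorem A. The resulting class of triangulations is the one which corresponds to cluster tilting subcategories of the Igusa--Todorov categories, see \cite[thm.\ 5.7]{GHJ}.

  \item Let intervals $\II$ and $\IV$ be finite or infinite in either direction, and call a triangulation good if counting terminates between any two vertices. This is the property for which goodness was introduced in \cite{BHJ}, and $\fT_0$ has it without any padding.

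\end{enumerate}
\end{Remark}

\section{Tilings which arise from good triangulations}
\label{sec:good}

\begin{proof}[Proof of Theorem B]
Let $t$ arise from a good triangulation $\fT$ of $D_n$. Cutting off each accumulation point along a blocking arc close to it leaves a compatible finite polygon, and these polygons exhaust the vertices. So every vertex can be reached from the edge $\{ 0^{\I},1^{\I} \}$ through a finite chain of triangles.

Set $f( 1^{\I} ) = 0$ and $f( 0^{\I} ) = 1$. Move away from this edge one triangle at a time, and let the value of $f$ at each new vertex be the mediant of its values at the other two. Then $f$ increases strictly as we go anticlockwise from $1^{\I}$ to $0^{\I}$, and $\Delta\big( f( \mu ),f( \nu ) \big) = 1$ on each edge and each arc in $\fT$. By Lemma \ref{lem:counting}, the numbers $x_b = f( b^{\I} )$ and $y_v = f( v^{\III} )$ have the properties in Lemma \ref{lem:fractions}, so Remark \ref{rmk:limits} applies to them.

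Let the arcs $\{ \iota_i,\kappa_i \}$ block the accumulation point approached by $b^{\I}$ as $b \rightarrow \infty$. For large $i$,
\[
  f( \iota_i ) < f( \iota_{i+1} ) \leqslant \alpha \leqslant f( \kappa_{i+1} ) < f( \kappa_i ).
\]
Thus $\alpha$ lies in infinitely many Farey intervals inside $[0,1]$, which is impossible for a rational number by \eqref{equ:den}. The same argument applies to $\beta$, $\gamma$, and $\delta$.
\end{proof}

\begin{Example}
The tiling $t( b,v ) = ( |b|+1 )( |v|+1 ) + bv$ appears in \cite[exa.\ 2.9]{HJ} and \cite[sec.\ 1]{S}. Its entries are the scalar products of the vectors $U_m = ( |m|+1,m )$, so its contiguous minors equal $1$ because $U_m \wedge U_{m+1} = 1$. We have
\[
  \frac{ t( 1,v ) }{ t( 0,v ) } = 2 + \frac{ v }{ |v|+1 } \rightarrow 3
  \quad \mbox{as } v \rightarrow \infty,
\]
so $t$ arises from no good triangulation by Theorem B.

The fractions of Lemma \ref{lem:fractions} are
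\[
  0 < \tfrac{1}{3} < \tfrac{2}{5} < \cdots
  < \tfrac{4}{7} < \tfrac{3}{5} < \tfrac{2}{3} < \tfrac{5}{7} < \tfrac{8}{11} < \cdots
  < \tfrac{7}{9} < \tfrac{4}{5} < 1,
\]
with $y_0 = \frac{2}{3}$, $\alpha = \beta = \frac{1}{2}$, and $\gamma = \delta = \frac{3}{4}$. Hence $V = A \cup \{ \frac{1}{2},\frac{3}{4} \}$. The triangulation $\fT_0$ joins $x_0$ to $y_0$, joins $\frac{1}{2}$ to the $x_b$ with $b \geqslant 0$ and the $y_v$ with $v \leqslant 0$, and joins $\frac{3}{4}$ to the $x_b$ with $b \leqslant 0$ and the $y_v$ with $v \geqslant 0$.

The same arcs come out of \cite[constr.\ 10.1]{BHJ}. That construction joins successive vertices $b^{\I}$ to blocks of vertices in interval $\II$, each block starting where the previous one ends. For this tiling every block has just one element, so the blocks never move towards the accumulation point. This is why the original argument does not produce a good triangulation here.
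\end{Example}

\end{document}
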